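\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A Short Proof of Spectral Convergence\\ for the Laplacian in a Thin Multidomain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaudiello and Sili determined the limit of the eigenvalues and eigenvectors of
the Laplacian in a multidomain of $\mathbb R^N$, $N\geq2$, formed by a thin rod
standing on a thin plate. We give a short, self-contained proof of their
theorems. Parseval's identity, applied to a fixed function that vanishes near
the junction, shows both that each eigenvalue stays bounded and that the limit
eigenvectors are complete. One further test function gives the flux condition
at the junction. The proof needs no min-max principle, no auxiliary boundary
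value problem and no general theorem on spectral convergence.

\medskip
\noindent AMS subject classifications: 35P20, 35B25, 74K30.
\end{abstract}

\section{Introduction and main results}

Let $N\geq2$, and let $\omega\subset\mathbb R^{N-1}$ be a smooth bounded
connected open set containing the origin $0'$. Points of $\mathbb R^N$ are
written $x=(x',x_N)$, and $D$ denotes the gradient. Given two positive sequences
$r_n\to0$ and $h_n\to0$, join the rod $\Omega_n^a=r_n\omega\times]0,1[$ to the
plate $\Omega_n^b=\omega\times]-h_n,0[$:
\[
\Omega_n=\Omega_n^a\cup(r_n\omega\times\{0\})\cup\Omega_n^b .
\]
We disregard finitely many indices, so that $r_n,h_n<1$ and
$r_n\omega\subset\omega$. The eigenvalue problem is
\begin{equation}\label{P}
\begin{cases}
-\Delta U=\lambda U&\text{in }\Omega_n,\\
U=0&\text{on }\Gamma_n=(r_n\omega\times\{1\})\cup(\partial\omega\times]-h_n,0[),\\
\partial_\nu U=0&\text{on }\partial\Omega_n\setminus\Gamma_n .
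\end{cases}
\end{equation}
Let $0<\lambda_{n,1}\leq\lambda_{n,2}\leq\cdots$ be its eigenvalues, counted
with multiplicity, and let $\{U_{n,k}\}_k$ be any orthonormal basis of
$L^2(\Omega_n)$ made of corresponding eigenvectors. Then
$\{\lambda_{n,k}^{-1/2}U_{n,k}\}_k$ is an orthonormal basis of
$\mathcal V_n=\{U\in H^1(\Omega_n):U=0\text{ on }\Gamma_n\}$ for the Dirichlet
integral (see \cite[Th.~6.2-1]{RT}).

The behavior of these eigenpairs as $n\to\infty$ was found by A.~Gaudiello and
A.~Sili \cite{GS}. It depends on $N$ and on $q=\lim_nh_n/r_n^{N-1}$. The three
theorems below are theirs, and our purpose is to prove them more simply.

For $0<q<+\infty$, the limit problem is
\begin{equation}\label{L3}
\begin{cases}
-{u^a}''=\lambda u^a\ \text{ in }]0,1[,& u^a(1)=0,\quad {u^a}'(0)=0,\\
-\Delta u^b=\lambda u^b\ \text{ in }\omega,& u^b=0\text{ on }\partial\omega,
\end{cases}
\end{equation}
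if $N\geq3$. If $N=2$ and $\omega=]c,d[$, it is
\begin{equation}\label{L2}
\begin{cases}
-{u^a}''=\lambda u^a\ \text{ in }]0,1[,\qquad u^a(1)=0,\\
-{u^b}''=\lambda u^b\ \text{ in }]c,0[\,\cup\,]0,d[,\qquad u^b(c)=u^b(d)=0,\\
u^a(0)=u^b(0),\qquad
|\omega|\,{u^a}'(0)=q\big({u^b}'(0^-)-{u^b}'(0^+)\big).
\end{cases}
\end{equation}
Solutions are sought in the space
\[
V=\big\{(v^a,v^b)\in H^1(]0,1[)\times H_0^1(\omega):\ v^a(1)=0,
\text{ and }v^a(0)=v^b(0)\text{ if }N=2\big\}.
\]
The main result reads as follows.

\begin{Theorem}\label{T1}
Suppose that $h_n/r_n^{N-1}\to q\in]0,+\infty[$.

\noindent{\rm(i)} The eigenvalues of the limit problem, counted with
multiplicity, form a nondecreasing diverging sequence of positive numbers
$\lambda_k$, and $\lim_n\lambda_{n,k}=\lambda_k$ for every $k$.

\noindent{\rm(ii)} There are a subsequence $\{n_i\}$ and eigenvectors
$u_k=(u_k^a,u_k^b)\in V$ of the limit problem, with eigenvalues $\lambda_k$,
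such that for every $k$, as $n=n_i\to\infty$,
\begin{gather}
\int_{\Omega_n^a}\Big|U_{n,k}-\frac{u_k^a}{r_n^{(N-1)/2}}\Big|^2
+|D_{x'}U_{n,k}|^2
+\Big|\partial_{x_N}U_{n,k}-\frac{{u_k^a}'}{r_n^{(N-1)/2}}\Big|^2dx\to0,
\label{Ca}\\
\int_{\Omega_n^b}\Big|U_{n,k}-\frac{q^{1/2}}{h_n^{1/2}}u_k^b\Big|^2
+\Big|D_{x'}U_{n,k}-\frac{q^{1/2}}{h_n^{1/2}}Du_k^b\Big|^2
+|\partial_{x_N}U_{n,k}|^2dx\to0.\label{Cb}
\end{gather}
The terms $\int_{\Omega_n^a}|D_{x'}U_{n,k}|^2dx$ and
$\int_{\Omega_n^b}|\partial_{x_N}U_{n,k}|^2dx$ tend to $0$ along the whole
sequence.

\noindent{\rm(iii)} The families $\{u_k\}$ and $\{\lambda_k^{-1/2}u_k\}$ are
orthonormal bases of $L^2(]0,1[)\times L^2(\omega)$ and of $V$, for the
respective inner products
\[
|\omega|\int_0^1u^av^a\,dx_N+q\int_\omega u^bv^b\,dx',\qquad
|\omega|\int_0^1{u^a}'{v^a}'\,dx_N+q\int_\omega Du^b\cdot Dv^b\,dx'.
\]
\end{Theorem}

When one volume is negligible with respect to the other, the limit problem
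changes only for $N=2$.

\begin{Theorem}\label{T2}
Suppose that $h_n/r_n^{N-1}\to0$. Then {\rm(i)--(iii)} hold with $q$ replaced
by $1$, and with the following changes if $N=2$: the junction constraint in $V$
becomes $v^b(0)=0$, and the last line of \eqref{L2} becomes $u^b(0)=0$,
${u^a}'(0)=0$.
\end{Theorem}

\begin{Theorem}\label{T3}
Suppose that $h_n/r_n^{N-1}\to+\infty$ and that
\begin{equation}\label{extra}
\frac{h_n}{r_n^2|\log r_n|}\to0\ \text{ if }N=3,\qquad
\frac{h_n}{r_n^2}\to0\ \text{ if }N\geq4 .
\end{equation}
Then {\rm(i)--(iii)} hold with $q$ replaced by $1$, and with the following
changes if $N=2$: the junction constraint in $V$ becomes $v^a(0)=0$, and the
last line of \eqref{L2} becomes $u^a(0)=0$, ${u^b}'(0^-)={u^b}'(0^+)$.
\end{Theorem}

The proof of Theorem \ref{T1} in \cite{GS} first bounds the eigenvalues by the
min-max principle. It identifies the limits by means of two earlier results of
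Gaudiello, Gustafsson, Lefter and Mossino, one on the junction trace
\cite{GGLM1} and one on problems with a given right-hand side \cite{GGLM2}. It
then rules out a missing eigenvector by an argument of Vanninathan \cite{V},
which requires a sequence of auxiliary problems. A shorter route, standard
today, is to prove compactness and $\Gamma$-convergence of the energies and to
apply a general criterion, such as \cite[Th.~3.1]{BMT} or those of \cite{KS}
(see \cite[Lemma~2.6]{Ch} for a recent direct proof of a result of this kind).
The work is then shared between the geometry and the criterion, whose proof
compares min-max values or resolvents.

We shorten both parts by using the functions that vanish near the junction.

\smallskip
$\bullet$ Such a function is admissible for all large $n$, and its energy does
not depend on $n$. Hence the tail of its eigenvector expansion is controlled
uniformly in $n$. This one inequality, \eqref{key} below, gives the {\em a
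priori} bounds and the completeness of the limit eigenvectors. It takes the
place of the general criterion, and even of the spectral theorem for the limit
problem.

$\bullet$ The closure of these functions has codimension one in $V$. Hence only
one test function has to cross the junction, and for Theorem \ref{T1} it is an
affine function in the rod and a fixed cut-off in the plate.

\smallskip
Besides the spectral decomposition of \eqref{P}, we use only textbook facts on
Sobolev spaces: the Poincar\'e inequality, the trace theorem and Rellich's
theorem. Theorem \ref{T1} is proved in Section \ref{S2}, after a rescaling of
the type of \cite{CD}. Sections \ref{S3} and \ref{S4} give the few changes
needed for Theorems \ref{T2} and \ref{T3}.

The individual tools are classical. The tail estimate is the one used by Courant
and Hilbert \cite[Ch.~VI, \S3]{CH} to prove completeness in a fixed domain. It
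also occurs in \cite{GS}, following \cite{V}, where it is applied to the
solutions of the auxiliary problems. The extraction of limit eigenpairs and the
passage from convergence of energies to strong convergence are as in \cite{GS}.
Transversal averages are a usual device for domains shrinking to a graph
\cite{KZ,RS}. For the fact that a point is negligible in dimension at least two
we refer to \cite{RaT} and \cite[Prop.~3.1]{GS}. For later work on related
structures we refer to \cite{GS2} (anisotropic operators), \cite{GGP} (high
frequencies) and \cite{BCN1,BCN2} (asymptotic expansions for rods joined to a
plate).

\section{The case $\displaystyle\lim_n\frac{h_n}{r_n^{N-1}}=q\in]0,+\infty[$}
\label{S2}

Put $\Omega^a=\omega\times]0,1[$ and $\Omega^b=\omega\times]-1,0[$. Equip
$L=L^2(\Omega^a)\times L^2(\Omega^b)$ with the inner product
\[
[u,v]=\int_{\Omega^a}u^av^a\,dx+q\int_{\Omega^b}u^bv^b\,dx
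\]
and its norm $\|\cdot\|$. Let $X$ be the space of the pairs
$v\in H^1(\Omega^a)\times H^1(\Omega^b)$ with $v^a=0$ on $\omega\times\{1\}$ and
$v^b=0$ on $\partial\omega\times]-1,0[$. For $u,v\in X$, set
\begin{align*}
\alpha(u,v)&=\int_{\Omega^a}Du^a\cdot Dv^a\,dx
+q\int_{\Omega^b}Du^b\cdot Dv^b\,dx,\\
a_n(u,v)&=\int_{\Omega^a}\frac{D_{x'}u^a\cdot D_{x'}v^a}{r_n^2}
+\partial_{x_N}u^a\,\partial_{x_N}v^a\,dx\\
&\qquad+q\int_{\Omega^b}D_{x'}u^b\cdot D_{x'}v^b
+\frac{\partial_{x_N}u^b\,\partial_{x_N}v^b}{h_n^2}\,dx .
\end{align*}
By the Poincar\'e inequality, $\alpha$ makes $X$ a Hilbert space with the $H^1$
topology. By Rellich's theorem, $X$ is compactly embedded in $L$.

Let $H\subset L$ consist of the pairs with $v^a$ independent of $x'$ and $v^b$
independent of $x_N$. We identify $H$ with $L^2(]0,1[)\times L^2(\omega)$. Then
$V$ is a closed subspace of $X\cap H$, equal to it if $N\geq3$, and
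$[\cdot,\cdot]$ and $\alpha$ restrict to the inner products of Theorem
\ref{T1}(iii). For some $c_0>0$ independent of $n$, and all $u\in X$,
\begin{equation}\label{cmp}
a_n(u,u)\geq\alpha(u,u)\geq c_0\|u\|^2,\qquad
a_n(u,v)=\alpha(u,v)\quad\text{if }v\in X\cap H.
\end{equation}

To a function $U$ on $\Omega_n$ associate the pair
\begin{equation}\label{scale}
u^a(x)=r_n^{(N-1)/2}\,U(r_nx',x_N),\qquad
u^b(x)=(h_n/q)^{1/2}\,U(x',h_nx_N).
\end{equation}
This map is unitary from $L^2(\Omega_n)$ onto $L$, and it turns the Dirichlet
integral into $a_n$. Since an $H^1$ function on $\Omega_n$ is a pair of $H^1$
functions whose traces agree on $r_n\omega\times\{0\}$, it sends $\mathcal V_n$
onto
\[
V_n=\{v\in X:\ \theta_nv^a(x',0)=v^b(r_nx',0)\text{ for a.e. }x'\in\omega\},
\qquad\theta_n=\Big(\frac{h_n}{q\,r_n^{N-1}}\Big)^{1/2}.
\]
In this section $\theta_n\to1$. The images $u_{n,k}\in V_n$ of the $U_{n,k}$
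satisfy
\begin{equation}\label{Pn}
a_n(u_{n,k},v)=\lambda_{n,k}[u_{n,k},v]\qquad\forall v\in V_n.
\end{equation}
Moreover, $\{u_{n,k}\}_k$ is an orthonormal basis of $L$, and
$\{\lambda_{n,k}^{-1/2}u_{n,k}\}_k$ is an orthonormal basis of $(V_n,a_n)$.

\begin{Proposition}\label{compact}
Let $w_n\in V_n$ satisfy $a_n(w_n,w_n)\leq C$ for $n$ in an infinite set. Then a
subsequence converges, weakly in $X$ and strongly in $L$, to an element of $V$.
\end{Proposition}

\begin{proof}
By \eqref{cmp}, a subsequence converges in this way to some $w\in X$. Since
$D_{x'}w_n^a$ and $\partial_{x_N}w_n^b$ tend to $0$ in $L^2$ and $\omega$ is
connected, $w\in X\cap H$. This settles the case $N\geq3$.

Let $N=2$. The averages $m_n(x_1)=\int_{-1}^0w_n^b(x_1,t)\,dt$ are bounded in
$H^1(\omega)$ and tend to $w^b$ in $L^2(\omega)$. As $\omega$ is an interval,
they converge uniformly. Integrate the inequality
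\[
|w_n^b(x_1,0)-m_n(x_1)|^2\leq\int_{-1}^0|\partial_{x_2}w_n^b(x_1,t)|^2dt
\]
over $r_n\omega$, change variable and use the definition of $V_n$. This gives
\begin{equation}\label{junction}
\int_\omega|\theta_nw_n^a(x_1,0)-m_n(r_nx_1)|^2dx_1
\leq\frac{1}{r_n}\,\frac{Ch_n^2}{q}=C\theta_n^2h_n .
\end{equation}
Here $m_n(r_n\,\cdot)\to w^b(0)$ uniformly, and
$w_n^a(\cdot,0)\rightharpoonup w^a(0)$ in $L^2(\omega)$ by continuity of the
trace. Since $\theta_n\to1$, we obtain $w^a(0)=w^b(0)$.
\end{proof}

We turn to the test functions. Set
\[
\mathcal D=C_0^\infty(]0,1[)\times C_0^\infty(\omega\setminus\{0'\}).
\]
This space is dense in $H$, and each of its elements lies in $V_n$ for $n$
large. Fix also $\chi\in C_0^\infty(\omega)$, equal to $1$ near $0'$ and
extended by $0$ outside $\omega$.

\begin{Proposition}\label{closure}
The closure of $\mathcal D$ in $X$ is
\[
W=\{v\in X\cap H:\ v^a(0)=0,\text{ and }v^b(0)=0\text{ if }N=2\}.
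\]
\end{Proposition}

\begin{proof}
On an interval, the closure of $C_0^\infty$ in $H^1$ consists of the functions
vanishing at both ends. This deals with $v^a$, and with $v^b$ if $N=2$. Let
$N\geq3$, $g\in C_0^\infty(\omega)$ and
$\chi_\varepsilon=\chi(\cdot/\varepsilon)$. Since
$\int|D\chi_\varepsilon|^2=\varepsilon^{N-3}\int|D\chi|^2$, the functions
$(1-\chi_\varepsilon)g\in C_0^\infty(\omega\setminus\{0'\})$ stay bounded in
$H_0^1(\omega)$ as $\varepsilon\to0$. They tend to $g$ in $L^2$, hence weakly in
$H_0^1(\omega)$. A closed subspace is weakly closed, so
$C_0^\infty(\omega\setminus\{0'\})$ is dense in $H_0^1(\omega)$.
\end{proof}

The test function that crosses the junction is $\psi=(1-x_N,\chi)$, and we put
$\psi_n=(1-x_N,\theta_n\chi)$. Since $v-v^a(0)\psi\in W$ for every $v\in V$,
\begin{equation}\label{one}
V=W+\mathbb R\psi,\qquad\psi_n\in V_n\cap H\text{ for $n$ large},\qquad
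\psi_n\to\psi\text{ in }X.
\end{equation}

The weak form of the limit problem is
\begin{equation}\label{weak}
u\in V,\qquad\alpha(u,v)=\lambda[u,v]\quad\forall v\in V.
\end{equation}

\begin{Theorem}\label{main}
The eigenvalues of \eqref{weak}, counted with multiplicity, form a nondecreasing
diverging sequence of positive numbers $\lambda_k$, and
$\lambda_{n,k}\to\lambda_k$ for every $k$. Every subsequence of indices has a
further subsequence along which
\begin{equation}\label{strong}
a_n(u_{n,k}-u_k,u_{n,k}-u_k)\to0\qquad\forall k,
\end{equation}
where $u_k$ is an eigenvector of \eqref{weak} with eigenvalue $\lambda_k$. The
families $\{u_k\}$ and $\{\lambda_k^{-1/2}u_k\}$ are orthonormal bases of $H$
and of $V$, respectively.
\end{Theorem}

\begin{proof}
\noindent\underline{Step 1.} The limit eigenpairs.

Start from any subsequence. By diagonal extraction, we may assume that
$\lambda_{n,k}=a_n(u_{n,k},u_{n,k})$ tends to some $\lambda_k\in[c_0,+\infty]$
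for every $k$. These limits are nondecreasing in $k$. By Proposition
\ref{compact} and a further diagonal extraction, for every $k$ with
$\lambda_k<+\infty$ we may assume that $u_{n,k}$ tends to some $u_k\in V$,
weakly in $X$ and strongly in $L$. The $u_k$ are orthonormal in $H$.

By \eqref{cmp} and \eqref{Pn}, $\alpha(u_{n,k},v)=\lambda_{n,k}[u_{n,k},v]$ for
$v\in V_n\cap H$. Take $v\in\mathcal D$, then $v=\psi_n$, and pass to the limit.
By Proposition \ref{closure} and \eqref{one},
\begin{equation}\label{eig}
\alpha(u_k,v)=\lambda_k[u_k,v]\qquad\forall v\in V.
\end{equation}
In particular $\alpha(u_k,u_k)=\lambda_k$. Using \eqref{cmp} again,
\[
a_n(u_{n,k}-u_k,u_{n,k}-u_k)
=\lambda_{n,k}-2\alpha(u_{n,k},u_k)+\alpha(u_k,u_k)\to0 .
\]

\noindent\underline{Step 2.} Finiteness and completeness.

Let $m\geq0$ be such that $\lambda_k<+\infty$ for all $k\leq m$, and let
$v\in\mathcal D$. For $n$ large, $v\in V_n\cap H$, and Parseval's identity in
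$(V_n,a_n)$ and in $L$ gives
\[
\alpha(v,v)=a_n(v,v)=\sum_{k\geq1}\lambda_{n,k}[v,u_{n,k}]^2
\geq\lambda_{n,m+1}\Big\|v-\sum_{k\leq m}[v,u_{n,k}]u_{n,k}\Big\|^2 .
\]
Dividing by $\lambda_{n,m+1}$ and passing to the limit, we find
\begin{equation}\label{key}
\Big\|v-\sum_{k\leq m}[v,u_k]u_k\Big\|^2\leq\frac{\alpha(v,v)}{\lambda_{m+1}}
\qquad\forall v\in\mathcal D .
\end{equation}
If $\lambda_{m+1}$ were infinite, \eqref{key} would force
$\dim\mathcal D\leq m$. So, by induction, every $\lambda_k$ is finite.

An orthonormal sequence has no convergent subsequence in $L$, so $\{u_k\}$ is
unbounded in $X$. Thus $\lambda_k=\alpha(u_k,u_k)\to+\infty$. Letting
$m\to\infty$ in \eqref{key}, we see that the closed span of the $u_k$ in $H$
contains the dense subspace $\mathcal D$. Hence $\{u_k\}$ is an orthonormal
basis of $H$.

\smallskip
\noindent\underline{Step 3.} Conclusion.

By \eqref{eig}, $\{\lambda_k^{-1/2}u_k\}$ is orthonormal in $V$. An element of
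$V$ that is $\alpha$-orthogonal to all the $u_k$ is also orthogonal to them in
$H$, so it is zero. Thus this family is a basis of $V$.

If $(\lambda,u)$ solves \eqref{weak}, then $(\lambda-\lambda_k)[u,u_k]=0$ for
every $k$, so $u$ is a combination of the $u_k$ with $\lambda_k=\lambda$.
Therefore $\{\lambda_k\}$ is the ordered list of all the eigenvalues of
\eqref{weak}, with their multiplicities. It does not depend on the subsequence
we started from, so $\lambda_{n,k}\to\lambda_k$ along the whole sequence.
\end{proof}

\begin{Remark}\label{use}
The last proof depends on $V$ and $\theta_n$ only through the conclusion of
Proposition \ref{compact} and through \eqref{one}.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{T1}]
We first check that \eqref{weak} is the limit problem. For $u\in V$, the
identity in \eqref{weak} holds for all $v\in W$ exactly when $u$ solves the
differential equations in \eqref{L3} or \eqref{L2}. In that case, integration by
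parts gives, for $v\in V$,
\begin{equation}\label{green}
\alpha(u,v)-\lambda[u,v]=-|\omega|\,{u^a}'(0)\,v^a(0)
+q\big({u^b}'(0^-)-{u^b}'(0^+)\big)v^b(0),
\end{equation}
where the last term is present only if $N=2$. So the identity for $v=\psi$ is
the condition on the derivatives at the junction. The other boundary and
junction conditions are part of the definition of $V$.

Theorem \ref{main} now gives (i) and (iii). By \eqref{scale}, the sum of the
integrals in \eqref{Ca} and \eqref{Cb} equals
\[
\|u_{n,k}-u_k\|^2+a_n(u_{n,k}-u_k,u_{n,k}-u_k),
\]
which tends to $0$ by \eqref{strong} and \eqref{cmp}. Finally, the two terms
singled out in (ii) do not involve $u_k$. They tend to $0$ along a subsequence
of every subsequence, hence along the whole sequence.
\end{proof}

The rescaled eigenvectors of \cite[Th.~2.5]{GS} are
$(u_{n,k}^a,\theta_n^{-1}u_{n,k}^b)$. Since $\theta_n\to1$, that form of the
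main result follows as well.

\section{The case $\displaystyle\lim_n\frac{h_n}{r_n^{N-1}}=0$}\label{S3}

Replace $q$ by $1$ in the definitions of Section \ref{S2}, so that
$\theta_n\to0$, and let $V$ be the space of Theorem \ref{T2}.

\begin{proof}[Proof of Theorem \ref{T2}]
The proof of Proposition \ref{compact} is unchanged up to \eqref{junction},
which now gives $w^b(0)=0$ if $N=2$. Thus $w\in V$. Property \eqref{one} holds
with
\[
\psi=(1-x_N,0),\qquad\psi_n=(1-x_N,\theta_n\chi).
\]
By Remark \ref{use}, Theorem \ref{main} holds, and we conclude as for Theorem
\ref{T1}. The choice $v=\psi$ in \eqref{green} now yields ${u^a}'(0)=0$.
\end{proof}

\section{The case $\displaystyle\lim_n\frac{h_n}{r_n^{N-1}}=+\infty$}\label{S4}

Replace $q$ by $1$ again, so that $\theta_n\to+\infty$, and let $V$ be the space
of Theorem \ref{T3}.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $N=2$. Dividing \eqref{junction} by $\theta_n^2$ gives $w^a(0)=0$, so
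Proposition \ref{compact} holds. Property \eqref{one} holds with
\[
\psi=(0,\chi),\qquad\psi_n=\big(\theta_n^{-1}(1-x_N),\chi\big).
\]

Let $N\geq3$. Proposition \ref{compact} needs no change. For \eqref{one} we use
capacitary cut-offs, as in \cite[Section~4]{GS}. Choose $\rho,R>0$ with
$\{|x'|\leq\rho\}\subset\omega\subset\{|x'|<R\}$. For $n$ large, set
\[
\varphi_n(x')=\min\Big\{1,\frac{\log^+(\rho/|x'|)}{\log(\rho/(Rr_n))}\Big\}
\ \text{ if }N=3,\qquad
\varphi_n(x')=\min\Big\{1,\Big(2-\frac{|x'|}{Rr_n}\Big)^+\Big\}
\ \text{ if }N\geq4 .
\]
Then $\varphi_n\in H_0^1(\omega)$ and $\varphi_n=1$ on $r_n\omega$. The integral
$\int_\omega|D\varphi_n|^2dx'$ equals $2\pi/\log(\rho/(Rr_n))$ if $N=3$, and a
constant times $r_n^{N-3}$ if $N\geq4$. As $\theta_n^2=h_n/r_n^{N-1}$,
assumption \eqref{extra} says precisely that $\theta_n\varphi_n\to0$ in
$H_0^1(\omega)$. Hence \eqref{one} holds with
\[
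\psi=(1-x_N,0),\qquad\psi_n=(1-x_N,\theta_n\varphi_n).
\]

In both cases Theorem \ref{main} holds by Remark \ref{use}, and we conclude as
for Theorem \ref{T1}. The choice $v=\psi$ in \eqref{green} yields
${u^b}'(0^-)={u^b}'(0^+)$ if $N=2$, and ${u^a}'(0)=0$ if $N\geq3$.
\end{proof}

\end{document}
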